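\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A scale of octahedral norms in spaces of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B20, 46B28}
\keywords{Octahedral norms, spaces of operators, projective tensor product, diameter two properties}

\begin{abstract}
We introduce $p$-octahedral norms, $1\le p\le\infty$, a scale in which every octahedral norm is $2$-octahedral. We prove that $L(X,Y)$ is universally octahedral whenever $X^*$ is $p$-octahedral and $Y$ is $p'$-octahedral, and that neither hypothesis can be weakened. For $p=2$ this improves both the hypotheses and the conclusion of a theorem of Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca, and it applies even when $X^*$ and $Y$ contain no copy of $\ell_1$. We also show that the diameter two property is not stable under projective tensor products, and that the strong diameter two property is not stable under symmetric projective tensor products.
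\end{abstract}

\maketitle

\section{Introduction.}

Godefroy \cite{G} proved that the Banach spaces admitting an equivalent octahedral norm are exactly those containing $\ell_1$. The isometric side of the notion concerns the size of slices. The dual $X^*$ is octahedral if and only if $X$ has the strong diameter two property (SD2P), that is, all convex combinations of slices of $B_X$ have diameter $2$ \cite{BLR1,HLP1}. The diameter two property (D2P) is the weaker requirement that all nonempty relatively weakly open subsets of $B_X$ have diameter $2$. Abrahamsen, Lima and Nygaard \cite[Question (b)]{ALN} asked how such properties behave under tensor products.

Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{BLR2} showed that, if $X^*$ and $Y$ are octahedral, then so is every closed subspace of $L(X,Y)$ containing the finite rank operators. Hence $X\pten Y$ has the SD2P when both factors have it. One factor is not enough \cite{LLR}. However, when $Y$ is octahedral it suffices that $X^*$ be alternatively octahedral \cite{HLP2}, or that $X$ be finitely representable in $\ell_1$ and have the metric approximation property \cite{LR} (see also \cite{R1}). Rueda Zoca \cite{R2} characterized the \emph{universally octahedral} spaces, namely those $Y$ such that $L(X,Y)$ is octahedral for all $X$. Transfinite versions appear in \cite{R4}. Each of these sufficient conditions makes one of $X^*$ and $Y$ octahedral.

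Our purpose is to remove that restriction. For $1\le p\le\infty$, we call a Banach space $Z$ \emph{$p$-octahedral} if, given $z_1,\dots,z_n\in S_Z$ and $\eps>0$, there are $w_1,\dots,w_n\in Z$ such that
\begin{equation}\label{def}
\|z_i+w_i\|>2-\eps\quad(1\le i\le n),\qquad
\Big\|\sum_{i=1}^n a_iw_i\Big\|\le\|a\|_p\quad(a\in\mathbb R^n).
\end{equation}
Every space is $1$-octahedral, octahedral spaces are $2$-octahedral, and $\infty$-octahedrality turns out to be universal octahedrality. Our main result, Theorem \ref{main}, says that $L(X,Y)$ is $r$-octahedral whenever $X^*$ is $p$-octahedral, $Y$ is $q$-octahedral and
\[
\frac1r=\max\Big\{0,\frac1p+\frac1q-1\Big\}.
\]
The case $p=q=2$ improves the theorem of \cite{BLR2} in two ways. The conclusion is stronger, so that a projective tensor product of any finite number of spaces has the SD2P as soon as two of them have it. The hypotheses are also weaker on both sides. For instance, they hold for the James tree space $JT_\infty$, which does not contain $\ell_1$.

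We then prove that the result is optimal. The space $X^*$ is $p$-octahedral if and only if $L(X,Y)$ is octahedral for all $p'$-octahedral $Y$, and the exponent $r$ cannot be improved for any $X$. We also determine the spaces $X$ for which $L(X,Y)$ is octahedral for all octahedral $Y$. These results describe exactly what one space must satisfy when the other ranges over a class. We do not obtain a criterion for an arbitrary individual pair.

Finally, we disprove two natural extensions of the theorem of \cite{BLR2}. First, the D2P is known to pass to $X\pten Y$ under additional assumptions \cite{ABR,R3}. We show that it does not pass in general, even if $X$ has the SD2P and $Y$ has the D2P. This settles the projective D2P case of the question in \cite{ALN}. Second, the symmetric projective tensor products of an almost square space have the SD2P \cite{BLR5}. We show that those of a space with the SD2P may have arbitrarily small slices. To our knowledge both problems were open. The analogous problem for the Daugavet property was recently answered in the negative by Hamad \cite{Ha}. His factors have the SD2P, so their projective tensor product does have the D2P.

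Let us fix the notation. Banach spaces are real and nonzero, $B_Z$ and $S_Z$ are the unit ball and sphere of $Z$, and $p'$ is the exponent conjugate to $p$. We write $\iota_i$ for the injection of the $i$-th summand into a direct sum, and $\mathbb E$ for the average over all signs $\sigma\in\{-1,1\}^n$. The spaces $L_1$ and $L_\infty$ are taken over $[0,1]$. A closed subspace $H$ of $L(X,Y)$ is \emph{admissible} if it contains $X^*\otimes Y$. Recall that $(X\pten Y)^*=L(X,Y^*)$ and $B_{X\pten Y}=\overline{\co}\{x\otimes y:x\in B_X,\ y\in B_Y\}$.

A space $Z$ is \emph{octahedral} if, for each finite-dimensional $E\subseteq Z$ and each $\eps>0$, some $w\in S_Z$ satisfies $\|z+tw\|\ge(1-\eps)(\|z\|+|t|)$ for all $z\in E$ and $t\in\mathbb R$. By \cite[Proposition 2.1]{HLP1}, it is equivalent to require that for all $z_1,\dots,z_n\in S_Z$ and $\eps>0$ there be $w\in B_Z$ with $\|z_i+w\|>2-\eps$ for every $i$.

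We will use two elementary facts. If $z,w\in B_Z$ and $\|z+w\|>2-\eps$, then some $f\in S_{Z^*}$ satisfies $f(z),f(w)>1-\eps$, and $f$ can be taken in the predual when $Z$ is a dual space. In particular,
\begin{equation}\label{cone}
\|sz+tw\|\ge(1-\eps)(s+t)\qquad(s,t\ge0).
\end{equation}
Also, the second condition in \eqref{def} means that $\|(f(w_i))_i\|_{p'}\le1$ for all $f\in B_{Z^*}$.

\section{Main results.}

We begin by locating octahedrality in the scale. The use of Euclidean subspaces of $\ell_1$ in part (c) comes from \cite{LLR,R1}.

\begin{lemma}\label{basic}
Let $Z$ be a Banach space.
\begin{enumerate}
\item[(a)] The set of those $p$ for which $Z$ is $p$-octahedral is an interval $[1,p_0]$, with $1\le p_0\le\infty$.
\item[(b)] If $Z$ is octahedral, $E\subseteq Z$ is finite-dimensional, $N\in\mathbb N$ and $\eps>0$, then there is a contraction $J:\ell_1^N\to Z$ with $\|z+Jc\|\ge(1-\eps)(\|z\|+\|c\|_1)$ for all $z\in E$ and $c\in\ell_1^N$.
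\item[(c)] If $Z$ is $\infty$-octahedral, it is octahedral. If $Z$ is octahedral, it is $2$-octahedral.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $p=1$ take $w_i=z_i$. For $q<p$ and $a\in\mathbb R^n$ we have $\|a\|_p\le\|a\|_q\le n^{1/q-1/p}\|a\|_p$. The first inequality shows that the set is an interval. The second shows that it is closed: for fixed $n$, take $q$ close to $p$ and divide the vectors $w_i$ by $n^{1/q-1/p}$.

(b) Choose $Je_1,\dots,Je_N\in S_Z$ successively. At the $k$-th step, apply the definition of octahedrality to the span of $E$ and $Je_1,\dots,Je_{k-1}$, with an error $\delta$ such that $(1-\delta)^N\ge1-\eps$.

(c) Let $z_1,\dots,z_n\in S_Z$. Suppose that $w_1,\dots,w_n$ satisfy \eqref{def} with $p=\infty$, and put $w=\sum_jw_j\in B_Z$. Take $f_i\in S_{Z^*}$ with $f_i(z_i),f_i(w_i)>1-\eps$. Then $\sum_{j\ne i}|f_i(w_j)|<\eps$, so $\|z_i+w\|>2-3\eps$.

Now let $Z$ be octahedral. Index the coordinates of $\ell_1^{2^n}$ by the signs $\sigma$, and put $r_i=2^{-n}(\sigma_i)_\sigma$. Then $\|r_i\|_1=1$ and $\|\sum a_ir_i\|_1=\mathbb E|\sum a_i\sigma_i|\le\|a\|_2$. Take $J$ as in (b) for the span of the $z_i$, and put $w_i=Jr_i$. These vectors have the upper $\ell_2$-estimate, and $\|z_i+w_i\|\ge2-2\eps$.
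\end{proof}

The space $L_\infty$ is $\infty$-octahedral. Indeed, choose pairwise disjoint sets $A_i$ of positive measure with $|z_i|>1-\eps$ on $A_i$, and put $w_i=\operatorname{sign}(z_i)\mathbf 1_{A_i}$. Further examples come from direct sums.

\begin{lemma}\label{sums}
Let $1\le p\le t\le\infty$. The $\ell_t$-sum of a finite or countable family of $p$-octahedral spaces $V_j$ is $p$-octahedral.
\end{lemma}

\begin{proof}
Write the given unit vectors as $z_i=(\alpha_{ij}v_{ij})_j$, where $\alpha_{ij}\ge0$, $\|(\alpha_{ij})_j\|_t=1$ and $v_{ij}\in S_{V_j}$. For each $j$, let $w_{1j},\dots,w_{nj}$ satisfy \eqref{def} for $v_{1j},\dots,v_{nj}$. Put $w_i=(\alpha_{ij}w_{ij})_j$. Then $\|z_i+w_i\|\ge2-\eps$. Since $p\le t$, Minkowski's inequality gives
\[
\Big\|\sum_ia_iw_i\Big\|\le\big\|\big(\|(a_i\alpha_{ij})_i\|_p\big)_j\big\|_t
\le\big\|\big(\|(a_i\alpha_{ij})_j\|_t\big)_i\big\|_p=\|a\|_p.\qedhere
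\]
\end{proof}

The next standard lemma will be needed for the counterexamples.

\begin{lemma}\label{hull}
Let $B_Z=\overline{\co}(G)$, $\emptyset\ne K\subseteq B_Z$, $f\in B_{Z^*}$ and $\delta,\omega>0$. Assume that every $g\in G$ with $f(g)>1-\delta$ is within $\omega$ of a point of $K$. Then $\operatorname{dist}(z,\co K)\le\omega+2\delta$ for every $z\in B_Z$ with $f(z)>1-\delta^2$.
\end{lemma}

\begin{proof}
By density we may assume that $z=\sum\mu_lg_l$ is a convex combination of elements of $G$. Since $\sum\mu_l(1-f(g_l))<\delta^2$, the terms with $f(g_l)\le1-\delta$ have total weight less than $\delta$. Replace them by any point of $K$, and replace each remaining $g_l$ by a point of $K$ within $\omega$ of it.
\end{proof}

We can now prove the main theorem. As in \cite{BLR2,HLP2}, the norming points are chosen in two steps. The difference is that each operator receives its own rank one perturbation.

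\begin{theorem}\label{main}
Let $1\le p,q\le\infty$ and $1/r=\max\{0,1/p+1/q-1\}$. If $X^*$ is $p$-octahedral and $Y$ is $q$-octahedral, then every admissible subspace $H$ of $L(X,Y)$ is $r$-octahedral. In particular, if $1/p+1/q\le1$, then $H$ is octahedral, and even universally octahedral.
\end{theorem}

\begin{proof}
Fix $T_1,\dots,T_n\in S_H$ and $0<\eps<1$. Choose $y_i^*\in S_{Y^*}$ with $\|T_i^*y_i^*\|>1-\eps$. Apply the hypothesis on $X^*$ to the functionals $T_i^*y_i^*/\|T_i^*y_i^*\|$. We obtain $u_1^*,\dots,u_n^*\in X^*$ with the upper $\ell_p$-estimate, and points $x_i\in S_X$ such that
\[
u_i^*(x_i)>1-\eps,\qquad\|T_ix_i\|\ge y_i^*(T_ix_i)>(1-\eps)^2.
\]
Next, let $w_1,\dots,w_n\in Y$ satisfy \eqref{def}, with exponent $q$, for the vectors $T_ix_i/\|T_ix_i\|$. Put $W_i=u_i^*\otimes w_i\in H$. By \eqref{cone},
\[
\|T_i+W_i\|\ge\|T_ix_i+u_i^*(x_i)w_i\|\ge(1-\eps)\big(\|T_ix_i\|+u_i^*(x_i)\big)\ge2(1-\eps)^3.
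\]
We have $1/r+1/p'+1/q'\ge1$. So, for $x\in B_X$ and $y^*\in B_{Y^*}$, H\"older's inequality gives
\[
\Big|\sum_ia_i\,y^*(W_ix)\Big|\le\|a\|_r\,\|(u_i^*(x))_i\|_{p'}\,\|(y^*(w_i))_i\|_{q'}\le\|a\|_r.
\]
Thus $\|\sum a_iW_i\|\le\|a\|_r$, and $H$ is $r$-octahedral.

If $1/p+1/q\le1$, then $H$ is $\infty$-octahedral. For any Banach space $Z$, the dual $Z^*$ is $1$-octahedral, so $L(Z,H)$ is $\infty$-octahedral by what we have just proved. Both $H$ and $L(Z,H)$ are octahedral by Lemma \ref{basic}.
\end{proof}

It is convenient to put
\[
\theta(Z)=\max\{1/p':Z\text{ is $p$-octahedral}\}\in[0,1].
\]
Then octahedral spaces have $\theta\ge1/2$, spaces with $\theta=1$ are octahedral, and Theorem \ref{main} reads
\begin{equation}\label{theta}
\theta(H)\ge\min\{1,\theta(X^*)+\theta(Y)\}.
\end{equation}
By induction and duality we obtain the following.

\begin{corollary}\label{tensor}
If $\sum_{j=1}^N\theta(X_j^*)\ge1$, then $X_1\pten\cdots\pten X_N$ has the SD2P. This is the case when two of the spaces $X_j$ have the SD2P, whatever the others are.
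\end{corollary}

Here two cannot be replaced by one, since $\ell_\infty\pten\ell_p^3$ fails the SD2P for $2<p<\infty$ \cite{LLR}. On the other hand, it may happen that no factor has the SD2P. Recall that the $\ell_s$-sum of two Banach spaces never has the SD2P when $1<s<\infty$ \cite[Theorem 3.2]{ABL}.

\begin{corollary}
If $X_1,X_2,Y_1,Y_2$ have the SD2P and $1<s,t\le2$, then $(X_1\oplus_sX_2)\pten(Y_1\oplus_tY_2)$ has the SD2P, although neither factor has it.
\end{corollary}

\begin{proof}
The duals of both factors are $2$-octahedral by Lemmas \ref{basic} and \ref{sums}, because $s',t'\ge2$.
\end{proof}

The factors need not even be isomorphic to spaces with the SD2P. Let $\mathcal T$ be the tree of finite sequences of natural numbers. A segment is a nonempty, finite, order-convex chain in $\mathcal T$. The space $JT_\infty$ of Ghoussoub and Maurey \cite{GM} is the completion of $c_{00}(\mathcal T)$ under the norm
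\[
\|z\|=\sup\Big(\sum_k\Big(\sum_{t\in\beta_k}z(t)\Big)^2\Big)^{1/2},
\]
where $(\beta_k)$ runs over the finite families of pairwise disjoint segments. It is the dual of a space $B_\infty$ and does not contain $\ell_1$ (see \cite{GM,BLR4}). Hence $JT_\infty$ has no equivalent octahedral norm, and $B_\infty$ has no equivalent norm with the SD2P.

\begin{proposition}
The space $JT_\infty$ is $2$-octahedral. Consequently, $JT_\infty\iten JT_\infty$ is universally octahedral and $B_\infty\pten B_\infty$ has the SD2P.
\end{proposition}

\begin{proof}
By density it suffices to consider finitely supported unit vectors $z_1,\dots,z_n$. For each $i$, take finitely many pairwise disjoint segments $\beta_{ik}$ such that the numbers $\alpha_{ik}=\sum_{t\in\beta_{ik}}z_i(t)$ satisfy $\sum_k\alpha_{ik}^2=1$. Choose distinct integers $m_{ik}$, larger than all the entries of all the nodes in these segments and in the supports of $z_1,\dots,z_n$. Let $t_{ik}$ be the last node of $\beta_{ik}$ followed by $m_{ik}$, and put $w_i=\sum_k\alpha_{ik}e_{t_{ik}}$.

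The nodes $t_{ik}$ are pairwise incomparable, so $\|\sum a_iw_i\|=\|a\|_2$. For fixed $i$, the segments $\beta_{ik}\cup\{t_{ik}\}$ are pairwise disjoint, and the sum of $z_i+w_i$ over the $k$-th one is $2\alpha_{ik}$. Hence $\|z_i+w_i\|=2$. The consequences follow from Theorem \ref{main}, since $JT_\infty\iten JT_\infty$ is admissible in $L(B_\infty,JT_\infty)$.
\end{proof}

Extending segments by fresh successors is the usual way of exploiting the infinite branching of $\mathcal T$. That $\ell_1$ can embed in the injective tensor square of a James tree space goes back to Ruess \cite{Rue} (see \cite{Ro} for more on this topic). The point here is that the canonical norm is octahedral.

We turn to necessary conditions. Testing against rank one operators is suggested by \cite{BLR2} and \cite[Lemma 3.7]{LLR}.

\begin{theorem}\label{nec}
Let $1<q<\infty$, $q\le r\le\infty$ and $1/p=1/r+1/q'$, and let $V$ be a Banach space.
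\begin{enumerate}
\item[(a)] Let $H$ be admissible in $L(X,\ell_q(V))$. If $H$ is octahedral, then $X^*$ is $q'$-octahedral. If $H$ is $r$-octahedral, then $X^*$ is $p$-octahedral.
\item[(b)] If $H$ is admissible in $L(\ell_{q'}(V),Y)$, the same two implications hold with $Y$ in place of $X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $x_1^*,\dots,x_n^*\in S_{X^*}$, $v\in S_V$ and $0<\delta<1$. Either hypothesis gives $W_1,\dots,W_n\in B_H$ with $\|x_i^*\otimes\iota_iv+W_i\|>2-\delta$. In the first case the $W_i$ all coincide, and in the second they have the upper $\ell_r$-estimate. After changing two signs if necessary, we find unit vectors $x_i\in X$ and $g_i\in\ell_{q'}(V^*)$ with
\[
x_i^*(x_i)>1-\delta,\qquad g_i(\iota_iv)>1-\delta,\qquad g_i(W_ix_i)>1-\delta.
\]
Let $h_i$ be the part of $g_i$ supported on the $i$-th coordinate. Then $\|h_i\|>1-\delta$, so $\|g_i-h_i\|\le\gamma:=(1-(1-\delta)^{q'})^{1/q'}$. The functionals $u_i^*=W_i^*h_i$ therefore satisfy $\|x_i^*+u_i^*\|>2-2\delta-\gamma$, and $\gamma\to0$ as $\delta\to0$. Note also that $\|\sum b_ih_i\|\le\|b\|_{q'}$.

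If the $W_i$ coincide, it follows that $\|\sum b_iu_i^*\|\le\|b\|_{q'}$, as required. In the second case, write a given $c\in\mathbb R^n$ as $c_i=a_ib_i$ with $\|a\|_r\|b\|_{q'}=\|c\|_p$. Then
\[
\Big\|\sum_ic_iu_i^*\Big\|=\Big\|\mathbb E\Big(\sum_i\sigma_ia_iW_i\Big)^*\Big(\sum_i\sigma_ib_ih_i\Big)\Big\|\le\|a\|_r\|b\|_{q'}=\|c\|_p.
\]

(b) Given $y_1,\dots,y_n\in S_Y$, use the operators $\iota_iv^*\otimes y_i$, where $v^*\in S_{V^*}$. We get $W_i$ as before, and unit vectors $x_i\in\ell_{q'}(V)$ and $g_i\in Y^*$ for which $(\iota_iv^*)(x_i)$, $g_i(y_i)$ and $g_i(W_ix_i)$ exceed $1-\delta$. Let $h_i$ be the part of $x_i$ supported on the $i$-th coordinate. The same estimates apply to the vectors $W_ih_i\in Y$.
\end{proof}

It follows that each hypothesis of Theorem \ref{main} is the weakest possible one, given the other.

\begin{corollary}\label{polar}
Let $1\le p\le\infty$.
\begin{enumerate}
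\item[(a)] $X^*$ is $p$-octahedral if and only if $L(X,Y)$ is octahedral for every $p'$-octahedral $Y$.
\item[(b)] $Y$ is $p$-octahedral if and only if $L(X,Y)$ is octahedral for every $X$ with $p'$-octahedral dual.
\end{enumerate}
For $1<p<\infty$ it suffices to test $Y=\ell_{p'}(L_\infty)$ in \emph{(a)} and $X=\ell_p(L_1)$ in \emph{(b)}.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the direct implications. The converses are trivial for $p=1$. For $1<p<\infty$ they follow from Theorem \ref{nec}, since $\ell_{p'}(L_\infty)=\ell_p(L_1)^*$ is $p'$-octahedral by Lemma \ref{sums}. For $p=\infty$, apply the previous case to every finite exponent and use Lemma \ref{basic}(a).
\end{proof}

For $p=\infty$, part (b) identifies $\infty$-octahedrality with universal octahedrality, and is a reformulation of the characterization in \cite{R2}. The exponent $r$ is sharp as well.

\begin{corollary}
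Let $1<q<\infty$ and $Y=\ell_q(L_\infty)$. Then $\theta(Y)=1/q'$, and equality holds in \eqref{theta} for every $X$ and every admissible $H$. Moreover, for $1<s,t<\infty$, the space $\ell_s(L_1)\pten\ell_t(L_1)$ has the SD2P if and only if $1/s+1/t\ge1$.
\end{corollary}

\begin{proof}
By Lemma \ref{sums} and \eqref{theta}, $\theta(H)\ge\min\{1,\theta(X^*)+1/q'\}$. In particular $\theta(H)=1/r'$ with $r\ge q$, and Theorem \ref{nec} gives $\theta(X^*)\ge1/r'-1/q'$. Hence $\theta(H)=\min\{1,\theta(X^*)+1/q'\}$. Since $\theta(\mathbb R)=0$, the choice $X=\mathbb R$ yields $\theta(Y)=1/q'$. Finally, by Corollary \ref{polar}, $L(\ell_s(L_1),\ell_{t'}(L_\infty))$ is octahedral exactly when $\ell_{s'}(L_\infty)$ is $t$-octahedral, that is, when $t\le s'$.
\end{proof}

The condition $\theta(X^*)+\theta(Y)\ge1$ is not necessary for a single pair. For example, $L(\mathbb R,\ell_1)=\ell_1$ is octahedral but not universally octahedral \cite{LLR}. When $Y$ is assumed to be octahedral, the exact condition on $X$ is the following. The argument refines those of \cite{LLR,LR,R1}.

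\begin{theorem}\label{ellone}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[i)] For every octahedral $Y$, all admissible subspaces of $L(X,Y)$ are octahedral.
\item[ii)] Some admissible subspace of $L(X,\ell_1)$ is octahedral.
\item[iii)] Given $x_1^*,\dots,x_n^*\in S_{X^*}$ and $\eps>0$, there are $N\in\mathbb N$, a contraction $U:X\to\ell_1^N$ and points $x_i\in B_X$ with $x_i^*(x_i)>1-\eps$ and $\|Ux_i\|>1-\eps$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly i) implies ii). Assume ii), and take a contraction $T:X\to\ell_1$ with $\|x_i^*\otimes e_1+T\|>2-\eps$ for all $i$. There are $x_i\in B_X$ with $x_i^*(x_i)>1-\eps$ and $\|Tx_i\|>1-\eps$. Composing $T$ with the projection onto sufficiently many coordinates gives iii).

Assume iii). Let $Y$ be octahedral, let $H$ be admissible, and fix $T_1,\dots,T_n\in S_H$ and $0<\eps<1$. Choose $y_i^*\in S_{Y^*}$ with $\|T_i^*y_i^*\|>1-\eps$, and apply iii) to $T_i^*y_i^*/\|T_i^*y_i^*\|$. Then $\|T_ix_i\|>(1-\eps)^2$. Take $J:\ell_1^N\to Y$ as in Lemma \ref{basic}(b) for the span of the $T_ix_i$. Now $JU\in B_H$, and
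\[
\|T_i+JU\|\ge(1-\eps)\big(\|T_ix_i\|+\|Ux_i\|\big)\ge2(1-\eps)^3.\qedhere
\]
\end{proof}

Condition iii) with $N=1$ is the alternative octahedrality of $X^*$ used in \cite{HLP2}. Condition iii) also holds for every subspace $X$ of an $L_1(\mu)$. To see this, choose the $x_i$ first, take a finite partition $(A_k)$ such that each $x_i$ has constant sign on each $A_k$, and put $Ux=(\int_{A_k}x\,d\mu)_k$. A space finitely representable in $\ell_1$ embeds isometrically in an ultrapower of $\ell_1$, which is an $L_1(\mu)$. So the metric approximation property can be dropped from the result of \cite{LR} quoted in the Introduction.

It is natural to ask whether the D2P of the factors gives at least the D2P of the product. It does not, even when one factor has the SD2P.

\begin{theorem}\label{D2P}
There are a Banach space $X$ with the SD2P and a Banach space $Y$ with the D2P such that $B_{X\pten Y}$ has nonempty relatively weakly open subsets of arbitrarily small diameter.
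\end{theorem}

\begin{proof}
Let $X=\ell_{4/3}\oplus_\infty c_0$. It has the SD2P because $X^*=\ell_4\oplus_1\ell_1$ is octahedral. Let $Y=\ell_3\oplus\ell_6(c_0)$, with the equivalent norm whose unit ball is
\[
B_Y=\Big\{(b,k):\sum_j\max\{|b_j|^3,\|k_j\|^6\}\le1\Big\}.
\]
This norm induces the usual one on each summand, and $\|b\|_3\le\|(b,k)\|$.

\emph{Step 1: $Y$ has the D2P.} A nonempty relatively weakly open subset of $B_Y$ contains a point $y=(b,k)$ with finitely many nonzero scalar coordinates. Choose a finitely supported sequence $\alpha_j\ge\max\{|b_j|^{1/2},\|k_j\|\}$ with $\sum\alpha_j^6=1$, and put $h_m=(0,(\alpha_je_m)_j)$. The sequence $(h_m)$ is normalized and weakly null, and $y\pm h_m\in B_Y$ for large $m$. So the open set has diameter $2$.

\emph{Step 2: a family of weakly open sets.} Fix $n$. For $i\le n$, define $D_i\in(X\pten Y)^*$ by $D_i((a,c)\otimes(b,k))=a_ib_i$, and put $D=\sum_{i\le n}D_i$. All these functionals have norm one, because $\sum|a_ib_i|\le\|a\|_{4/3}\|b\|_4$. Set
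\[
u=\frac1n\sum_{i=1}^n(e_i,0)\otimes(e_i,0),\qquad
K_i=\{(e_i,c)\otimes(e_i,\iota_id):c,d\in B_{c_0}\}.
\]
The set
\[
O_\delta=\{v\in B_{X\pten Y}:D_i(v)>(1-\delta^2)/n\text{ for all }i\le n\}
\]
is relatively weakly open and contains $u$.

Suppose that $x=(a,c)\in B_X$ and $y=(b,k)\in B_Y$ satisfy $D(x\otimes y)>1-\delta$. Then
\[
(1-\delta)^4<\sum_{i\le n}b_i^4\le\max_{i\le n}|b_i|.
\]
Changing the signs of both $x$ and $y$ if necessary, we get $b_i>(1-\delta)^4$ for some $i\le n$. Hence
\[
\sum_{j\ne i}\max\{|b_j|^3,\|k_j\|^6\}\le1-(1-\delta)^{12}.
\]
So, uniformly as $\delta\to0$, the vector $y$ is close to $(e_i,\iota_ik_i)$. It follows that $a_i$ is close to $1$, and therefore that $a$ is close to $e_i$ in $\ell_{4/3}$. Thus $x\otimes y$ is within $\omega(\delta)$ of a point of $K_i$, where $\omega(\delta)\to0$ as $\delta\to0$.

Let $v\in O_\delta$, so that $D(v)>1-\delta^2$. By Lemma \ref{hull}, $v$ is within $\tau=\omega(\delta)+3\delta$ of a convex combination $\sum\lambda_iv_i$ with $v_i\in\co K_i$. Applying $D_i$ gives $\lambda_i\ge(1-\delta^2)/n-\tau$, and so $\sum|\lambda_i-1/n|\le2(\delta^2+n\tau)$. We conclude that
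\begin{equation}\label{near}
\operatorname{dist}\Big(v,\co\Big(\frac1n\sum_{i=1}^nK_i\Big)\Big)\le\tau+2(\delta^2+n\tau)\qquad(v\in O_\delta).
\end{equation}

\emph{Step 3: the set $\frac1n\sum K_i$ is close to $u$.} Let $c_i,d_i\in B_{c_0}$ and $y_i=(e_i,\iota_id_i)$. Then
\[
\sum_i(e_i,c_i)\otimes y_i-nu=\sum_i(e_i,0)\otimes(0,\iota_id_i)+\sum_i(0,c_i)\otimes y_i.
\]
The first sum on the right equals $\mathbb E\,(\sum\sigma_i(e_i,0))\otimes(\sum\sigma_i(0,\iota_id_i))$. Its norm is therefore at most $n^{3/4}n^{1/6}=n^{11/12}$.

For the second sum, note that $\|\sum\sigma_iy_i\|\le n^{1/3}$ for all signs. A norm-one functional on $X\pten Y$ acts on $c_0\otimes Y$ through a contraction $T:Y\to\ell_1$. By the Cauchy--Schwarz and Khintchine inequalities, its value on the second sum is at most
\[
\sum_i\|Ty_i\|_1\le\sqrt n\sum_m\Big(\sum_i|(Ty_i)(m)|^2\Big)^{1/2}
\le C\sqrt n\;\mathbb E\Big\|\sum_i\sigma_iTy_i\Big\|_1\le Cn^{5/6},
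\]
where $C$ is an absolute constant. Together with \eqref{near}, this gives
\[
\limsup_{\delta\to0}\operatorname{diam}O_\delta\le2\big(n^{-1/12}+Cn^{-1/6}\big),
\]
and $n$ is arbitrary.
\end{proof}

A space has the D2P exactly when its dual is weakly octahedral \cite{HLP1}. So in this example $X^*$ is octahedral and $Y^*$ is weakly octahedral, but $L(X,Y^*)$ is not weakly octahedral.

We finish by showing that operators cannot be replaced by polynomials. Let $\widehat\otimes_{\pi,s,N}X$ be the $N$-fold symmetric projective tensor product of $X$. Its unit ball is $\overline{\co}\{\pm x^{\otimes N}:x\in B_X\}$, and its dual is the space $\mathcal P(^NX)$ of continuous $N$-homogeneous polynomials.

Let $\Gamma$ be the family of finite subsets of $\mathbb N^2$ having at most one point in each column $\{k\}\times\mathbb N$. If $A\in\Gamma$ misses column $k$, write $A^{k,j}=A\cup\{(k,j)\}$.

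\begin{lemma}\label{kernel}
There are a Banach space $E$, vectors $w_A\in B_E$ $(A\in\Gamma)$ and a symmetric bilinear form $\Phi$ on $E$, with $\|\Phi\|\le1$, such that:
\begin{enumerate}
\item[(a)] $\Phi(w_A,w_B)=1$ if $A\cap B\ne\emptyset$, and $\Phi(w_A,w_B)=0$ otherwise;
\item[(b)] if $A$ misses column $k$, then $w_{A^{k,j}}\to w_A$ weakly as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(w_A)$ be the unit vectors of $c_{00}(\Gamma)$, and define $\Phi$ by (a). Let $M$ consist of all the $w_A$ and all the finite sums $\sum_ja_j(w_{A^{k,j}}-w_A)$, where $A$ misses column $k$ and $\|a\|_2\le1$. We claim that $|\Phi|\le1$ on $M\times M$.

The number $\Phi(w_{A^{k,j}}-w_A,w_B)$ is $1$ if $A\cap B=\emptyset$ and $(k,j)\in B$, and is $0$ otherwise. So it is nonzero for at most one $j$. Consider next the matrix
\[
\big(\Phi(w_{A^{k,j}}-w_A,\,w_{B^{l,i}}-w_B)\big)_{j,i}.
\]
It vanishes if $A\cap B\ne\emptyset$. If $A\cap B=\emptyset$ and $k=l$, it is the identity. If $A\cap B=\emptyset$ and $k\ne l$, its entry is $-1$ when $(k,j)\in B$ and $(l,i)\in A$, and $0$ otherwise, so it has at most one nonzero entry. In every case its norm on $\ell_2$ is at most one. This proves the claim.

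The Minkowski functional of the absolutely convex hull of $M$ is a seminorm on $c_{00}(\Gamma)$. Let $E$ be the completion of the quotient by its kernel. By the claim, $\Phi$ induces a form of norm at most one on $E$. Finally, $(w_{A^{k,j}}-w_A)_j$ has an upper $\ell_2$-estimate in $E$, which gives (b).
\end{proof}

The shape of the unit ball in the next proof is inspired by the renormings in \cite{BLR3}.

\begin{theorem}\label{symm}
There is a Banach space $X$ with the SD2P such that, for every $N\ge2$, the unit ball of $\widehat\otimes_{\pi,s,N}X$ has slices of arbitrarily small diameter. In particular, $X^*$ is octahedral and $\mathcal P(^NX)$ is not.
\end{theorem}

\begin{proof}
For $0<\eta\le1$, let $X_\eta=\mathbb R\oplus c_0(\mathbb N^2)\oplus E$, and put
\[
x_A=(1,\mathbf 1_A,\eta w_A),\qquad G=\{0\}\times\tfrac12B_{c_0(\mathbb N^2)}\times B_E.
\]
Give $X_\eta$ the equivalent norm whose unit ball is the closed convex hull of $\{\pm x_A:A\in\Gamma\}\cup G$. We call the points of the latter set generators. On this ball $|t|\le1$ and $\|w\|\le1$, where $(t,c,w)$ denotes a generic point. Also, $\|(0,c,w)\|\le\max\{2\|c\|_\infty,\|w\|\}$.

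\emph{Step 1: $X_\eta^*$ is octahedral.} Given $\varphi_1,\dots,\varphi_n\in S_{X_\eta^*}$ and $\eps>0$, choose generators $g_i$ with $\varphi_i(g_i)>1-\eps$. Fix a column $k$ missed by all the sets $A$ that occur among them. The functional $f_j(t,c,w)=2c(k,j)-t$ has norm at most one, as one checks on the generators. Define generators $g_i^j$ as follows:
\begin{itemize}
\item if $g_i=x_A$, put $g_i^j=x_{A^{k,j}}$;
\item if $g_i=-x_A$, put $g_i^j=g_i$;
\item if $g_i=(0,c,w)\in G$, obtain $g_i^j$ by changing $c(k,j)$ to $1/2$.
\end{itemize}
In all three cases $f_j(g_i^j)=1$, and $g_i^j\to g_i$ weakly as $j\to\infty$. Hence $\|\varphi_i+f_j\|>2-\eps$ for all $i$ when $j$ is large.

\emph{Step 2: a polynomial that peaks only near $\pm x_\emptyset$.} Put
\[
P(t,c,w)=t^{N-2}\big(t^2-\tfrac18\Phi(w,w)\big),
\]
so that $P(x_\emptyset)=1$. Let $x=(t,c,w)$ be a convex combination of generators, with $t\ge0$. Write $x=(1-s)x_++sx'$ with $0\le s\le1$. Here $x_+=\sum\mu_Ax_A=(1,c_+,w_+)$ is a convex combination of the $x_A$, and $x'$ is a convex combination of the other generators. Then $t\le1-s$ and $\|w-w_+\|\le2s$, so $|\Phi(w,w)-\Phi(w_+,w_+)|\le4s$. Counting only the pairs $A,B$ that contain a fixed point of $\mathbb N^2$, we see that
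\[
\Phi(w_+,w_+)=\eta^2\sum_{A\cap B\ne\emptyset}\mu_A\mu_B\ge\eta^2\|c_+\|_\infty^2.
\]
Therefore
\[
-\frac18\le t^2-\frac18\Phi(w,w)\le1-\frac s2-\frac{\eta^2}8\|c_+\|_\infty^2.
\]
Since $|P(-x)|=|P(x)|$, it follows that $\|P\|=1$. Moreover, if $|P(x)|>1-\delta$ with $\delta\le1/2$, then $P(x)>0$, $s<2\delta$ and $\|c_+\|_\infty<\sqrt{8\delta}/\eta$. In that case
\[
\|x-x_\emptyset\|\le2s+\|x_+-x_\emptyset\|\le4\delta+\max\{2\sqrt{8\delta}/\eta,\,2\eta\}.
\]
Fix $\delta\le\eta$ so small that the right-hand side is at most $3\eta$. By density, for every $x\in B_{X_\eta}$ with $|P(x)|>1-\delta$ there is a sign $\tau$ such that $P(\tau x)>0$ and $\|\tau x-x_\emptyset\|\le3\eta$.

\emph{Step 3: conclusion.} Let $X$ be the $\ell_1$-sum of the spaces $X_{1/m}$, $m\in\mathbb N$. Its dual is an $\ell_\infty$-sum of octahedral spaces. Choosing a witness in each coordinate and using \eqref{cone}, we see that $X^*$ is octahedral. So $X$ has the SD2P.

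Let $\eta=1/m$, let $\pi$ be the projection of $X$ onto $X_\eta$, and put $Q=P\circ\pi$. Suppose that $x\in B_X$ and $\sigma Q(x)>1-\delta$ for a sign $\sigma$. Then $\|\pi x\|>1-\delta$, so $\|x-\pi x\|<\delta$. By Step 2, there is a sign $\tau$ with $Q(\tau x)>0$ and $\|\tau x-x_\emptyset\|\le4\eta$. Necessarily $\sigma=\tau^N$, and so $\sigma x^{\otimes N}=(\tau x)^{\otimes N}$.

By polarization, $x\mapsto x^{\otimes N}$ is Lipschitz on $B_X$, with a constant $C_N$ depending only on $N$. Hence $\sigma x^{\otimes N}$ is within $4C_N\eta$ of $x_\emptyset^{\otimes N}$. By Lemma \ref{hull}, the slice $\{Q>1-\delta^2\}$ of the unit ball of $\widehat\otimes_{\pi,s,N}X$ has diameter at most $2(4C_N\eta+2\delta)\le(8C_N+4)/m$. Since $m$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
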